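\documentclass{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newcommand{\del}{\partial}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}

\begin{document}

\title[Maslov index formulas for Whitney $n$-gons]{A direct proof of the Maslov index formulas for Whitney $n$-gons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sarkar's formulas for the Maslov index of a Whitney $n$-gon in the symmetric product of a surface and for its intersection number with the fat diagonal. We push the $n$-gon along a vector field transverse to the curves, count collisions in two ways, and average over the coorientations of the curves. The argument treats all $n\geq 2$ at once, so it also proves Lipshitz's formula for disks.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

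The differentials and cobordism maps of Heegaard Floer homology \cite{OS} count holomorphic polygons of prescribed Maslov index in a symmetric product, so one wants to read this index off the Heegaard diagram. For disks, Jacob Rasmussen \cite[Theorem 9.1]{JR} expressed it through the intersection number with the fat diagonal, and Robert Lipshitz \cite{RL,RLerr} obtained a combinatorial formula by building a branched surface over the domain. Sucharit Sarkar \cite[Theorem 4.1]{SS} then computed both numbers for all $n$-gons. He shows that his expressions are cyclically symmetric, additive and isotopy invariant, and uses finger moves to induct on $n$, with the results for disks as the base case. Roman Krutowski \cite{RK} later reproved Lipshitz's formula by decomposing a domain into bigons and rectangles, after finger moves and stabilizations.

Here we prove Sarkar's theorem by computing winding numbers on a generic representative of the $n$-gon. There is no induction, the diagram is never changed, no surface is built over the domain, and the case of disks is not assumed. Besides elementary intersection theory, we use only the Poincar\'e--Hopf theorem and the usual description of the Maslov index by a loop of totally real subspaces.

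Each step has a predecessor. Theorem \ref{thm:maslov} is a version of Rasmussen's relation, proved by the standard device of a section of the squared determinant bundle; see \cite[Section 11]{PS}, and \cite[Section 4]{ALR} for symmetric products. Intersecting a curve with a push-off of itself is the idea behind \cite[Proposition 4.2]{RL}, where the push is translation along the strip, and behind the relative adjunction formulas of \cite{MH} and \cite[Section 4.5]{CGH}. The triangles in Theorem \ref{thm:deform} go back to the work of Heinz Hopf \cite{HH} and Hassler Whitney \cite{HW} on plane curves; Yurii Burman and Michael Polyak \cite{BP} combine them with the flow of a vector field on a surface. What we add is to run this argument inside the symmetric product, using the resultant, and to obtain all the fractions in the formulas from a single average.

Section \ref{sec:setting} fixes notation and writes down the formulas. Section \ref{sec:counts} proves three identities between integers, and Section \ref{sec:main} averages them to get the main theorem. Section \ref{sec:examples} illustrates the identities.

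\section{Setting}\label{sec:setting}

Fix $k\geq1$, $n\geq2$ and a closed Riemann surface $\Sigma$. For each $i$ modulo $n$, let $\eta^i$ be a family of $k$ disjoint simple closed curves. Different families meet in transverse double points, called \emph{crossings}, and each crossing is surrounded by four \emph{quadrants}. We assume nothing about the genus or the homology classes of the curves.

Let $X=\Sym^k(\Sigma)$, let $T_i\subset X$ be the product of the curves of $\eta^i$, and fix points $p^{i,i+1}\in T_i\cap T_{i+1}$. Mark $t_1,\ldots,t_n$ counter-clockwise on $\del D^2$, and let $s_i$ be the arc from $t_{i-1}$ to $t_i$. A Whitney $n$-gon $\phi\in\pi_2(p^{1,2},\ldots,p^{n,1})$ is a homotopy class of maps $u\colon D^2\to X$ with $u(s_i)\subset T_i$ and $u(t_i)=p^{i,i+1}$.

Recall that a $2$-chain $C$ in a complex manifold has an intersection number $C\cdot Y$ with any divisor $Y$ that avoids $\del C$. This number is additive in $C$ and in $Y$, and it vanishes if $C$ is a boundary or avoids $Y$. If $Y$ has the equation $h=0$ near $C$, then $C\cdot Y$ is the winding number of $h$ along $\del C$.

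Every finite subset of $\Sigma$ lies in a holomorphic chart $U\subset\mathbb{C}$, which we allow to be disconnected. The elementary symmetric functions $\sigma_1,\ldots,\sigma_k$ of $z=(z_1,\ldots,z_k)$ form a chart on $\Sym^k(U)$. We need three divisors, listed here with their local equations.
\begin{itemize}
\item The tuples containing $r\in\Sigma$ form $Z_r\subset X$, given by $\prod_a(z_a-r)$.
\item The fat diagonal $\Delta\subset X$ is given by the discriminant $d(z)=\prod_{a\neq b}(z_b-z_a)$.
\item The pairs of tuples with a common point form $I\subset X\times X$, given by the resultant $\rho(z,w)=\prod_{a,b}(w_b-z_a)$.
\end{itemize}
We put $\iota(\phi)=u\cdot\Delta$.

The Maslov index $\mu(\phi)$ is the expected dimension of the space of holomorphic representatives of $\phi$, with the marked disk held fixed. It is computed from a loop as follows. At $z\in T_i$ we have $T_zX=\bigoplus_aT_{z_a}\Sigma$, and the tangent space of $T_i$ is the sum of the real lines $\ell_a\subset T_{z_a}\Sigma$ tangent to $\eta^i$. Follow these lines along $u|_{\del D^2}$. At each $t_i$, turn each line \emph{clockwise} from $\eta^i$ to $\eta^{i+1}$, through an angle less than $\pi$. We call these the $nk$ \emph{corner rotations}. For nonzero $v_a\in\ell_a$, the element $(v_1\wedge\cdots\wedge v_k)^{\otimes2}$ of $(\Lambda^k_{\mathbb C}TX)^{\otimes2}$ is well defined up to a positive factor. Let $M(u)$ be its winding number around the loop, in a trivialization of $u^*TX$. Then
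\begin{equation}\label{eq:loop}
\mu(\phi)=k+M(u).
\end{equation}
This is the general index formula for polygons with transverse Lagrangian boundary conditions in complex dimension $k$; see \cite[Section 11]{PS} or \cite[Section 5]{CS}. (The latter turns counter-clockwise, which raises the index of the loop by $nk$.) The proofs in \cite{SS,RK} also start from a description of $\mu$ by a loop.

A \emph{region} is a component of the complement of the curves. The domain $D=D(\phi)$ is the combination of regions whose coefficient at a point $r$ is $n_r(D)=u\cdot Z_r$. For a tuple $q$ avoiding the curves, we write $n_q(D)=\sum_an_{q_a}(D)$. Let $\del_iD$ be the part of $\del D$ on $\eta^i$. It is the sum of the $k$ paths that make up $u|_{s_i}$: when $r$ crosses an oriented edge of $\eta^i$ from right to left, $u\cdot Z_r$ increases by the signed number of times these paths traverse that edge.

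The formulas involve three combinatorial quantities.
\begin{itemize}
\item For a tuple $p$ of crossings, the point measure $\mu_p(D)$ is the sum over $a$ of the average coefficient of $D$ in the four quadrants at $p_a$.
\item For $j\neq l$, the number $\del_jD\cdot\del_lD$ is a sum over the crossings of $\eta^j$ and $\eta^l$. At each crossing, push $\del_jD$ slightly towards a quadrant, take its local intersection number with $\del_lD$, and average over the four quadrants. An intersection of paths counts positively in $\alpha\cdot\beta$ if $(\alpha',\beta')$ is a positive basis.
\item The Euler measure $e(D)$ is linear in $D$, and $e(R)=\chi(R)-m/4$ for a region $R$ with $m$ corners. By Gauss--Bonnet, this is the curvature integral used in \cite{SS}.
\end{itemize}
Sarkar's expressions are
\begin{align*}
\iota(D)&=\mu_{p^{n,1}}(D)+\mu_{p^{1,2}}(D)+\sum_{n\geq j>l>1}\del_jD\cdot\del_lD-e(D),\\
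\mu(D)&=\iota(D)+2e(D)-\frac{k(n-2)}{2}.
\end{align*}

\section{A few counts with a transverse vector field}\label{sec:counts}

A \emph{coorientation} is a choice of side for each of the $nk$ curves. Fix one for this section. Choose a smooth vector field $V$ on $\Sigma$, with nondegenerate zeros, that is transverse to every curve and points to its chosen side. Such a field exists because the condition along the curves can be met locally, and is convex and open. Put
$$e_V(D)=\sum_{V(r)=0}\ind_r(V)\,n_r(D),$$
and let $c_V$ be the number of corner rotations that pass through the line $\mathbb{R}V$.

Let $W\subset X$ be the union of $\Delta$ and the divisors $Z_r$ with $V(r)=0$. It avoids the tori. A generic smooth representative $u$ of $\phi$ therefore meets $W$ in finitely many interior points, each a transverse intersection with the smooth part of exactly one of these divisors. Surround these points by disjoint closed disks $B$ in the interior of $D^2$, so small that each $u(B)$ lies in some $\Sym^k(U)$. In the chart $U$ we regard $V$ as a complex valued function, and we put $N(z)=\prod_aV(z_a)$. Writing $\wind_B(h)$ for the winding number of $h\circ u$ along $\del B$, we have
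\begin{equation}\label{eq:wind}
\sum_B\wind_B(d)=\iota(\phi),\qquad\sum_B\wind_B(N)=e_V(D).
\end{equation}
The first equality holds because $d$ is the equation of $\Delta$. For the second, if $u(B)$ meets $\Delta$, then $N\circ u$ has no zero on $B$. If $u(B)$ meets $Z_r$ instead, then the $z_a$ are distinct smooth functions on $B$. Exactly one of them passes through $r$, and its local degree is the sign $\pm1$ of the intersection. Hence $\wind_B(N)=\pm\ind_r(V)$, and for each $r$ these signs add up to $n_r(D)$.

We will see that the Maslov index is governed by $N^2d$, and the number of collisions of $u$ with its push-off by $Nd$. We begin with the Maslov index.

\begin{thm}\label{thm:maslov}
$\mu(\phi)=\iota(\phi)+2e_V(D)+k-c_V$.
\end{thm}

\begin{proof}
The expression $\Omega(z)=(V(z_1)\wedge\cdots\wedge V(z_k))^{\otimes2}$ does not depend on the order of the points, so it is a nowhere zero section of $(\Lambda^k_{\mathbb C}TX)^{\otimes2}$ over $X\setminus W$. The Jacobian of $z\mapsto\sigma$ is the Vandermonde determinant up to sign, and its square is $\pm d$. So in a chart,
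$$\Omega=\pm N^2d\,(\del_{\sigma_1}\wedge\cdots\wedge\del_{\sigma_k})^{\otimes2}.$$
By \eqref{eq:wind}, in a trivialization of $u^*TX$, the section $\Omega\circ u$ winds $\iota(\phi)+2e_V(D)$ times along $\del D^2$.

Now go once around the loop, writing $\ell_a=\mathbb{R}\,e^{\sqrt{-1}\,\theta_a}V(z_a)$ with $\theta_a$ continuous. Then $M(u)$ is the winding number of $\Omega\circ u$ plus the total change of $\sum_a\theta_a/\pi$. Modulo $\pi$, the final angles are a permutation of the initial ones, so this change equals the total change of $\sum_a\lfloor\theta_a/\pi\rfloor$. The latter sum is constant along each $s_i$, since $V$ is transverse to $\eta^i$. It drops by one whenever a corner rotation passes through $\mathbb{R}V$. Thus $M(u)=\iota(\phi)+2e_V(D)-c_V$, and we conclude by \eqref{eq:loop}.
\end{proof}

We turn to the push-off. Let $f$ be the flow of $V$ for a small time $\epsilon>0$; it acts on tuples pointwise. Define
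$$F\colon D^2\times D^2\to X\times X,\qquad F(x,y)=\bigl(u(x),f(u(y))\bigr).$$
For a $2$-chain $C$ in $D^2\times D^2$ with $F(\del C)$ disjoint from $I$, write $\#C=F(C)\cdot I$.

For small $\epsilon$, the curves $f(\eta^i)$ are disjoint from $\eta^i$. Also, $f$ moves each crossing into the open quadrant towards which $V$ points, and $f^{-1}$ moves it into the opposite one. It follows that, for every $i$,
\begin{equation}\label{eq:avoid}
F\text{ avoids }I\text{ on }\ s_i\times s_i,\quad\del D^2\times\{t_i\}\quad\text{and}\quad\{t_i\}\times\del D^2.
\end{equation}
In particular $\#\delta$ is defined, where $\delta=\{(x,x)\mid x\in D^2\}$ is the diagonal. We compute it in two ways, always for sufficiently small $\epsilon$.

\begin{thm}\label{thm:local}
$\#\delta=\iota(\phi)+e_V(D)$.
\end{thm}

\begin{proof}
For $x$ outside the interiors of the disks $B$, the points of $u(x)$ stay a definite distance from each other and from the zeros of $V$. So for small $\epsilon$, the tuples $u(x)$ and $f(u(x))$ have no common point, and only the disks $B$ contribute. For $z\in u(\del B)$,
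$$\epsilon^{-k}\rho(z,f(z))=\prod_a\frac{f(z_a)-z_a}{\epsilon}\;\prod_{a\neq b}\bigl(f(z_b)-z_a\bigr)\longrightarrow N(z)\,d(z)$$
uniformly as $\epsilon\to0$, and the limit is nowhere zero. Hence $B$ contributes $\wind_B(N)+\wind_B(d)$. Now apply \eqref{eq:wind}.
\end{proof}

The second computation deforms the diagonal into the boundary of $D^2\times D^2$.

\begin{thm}\label{thm:deform}
$\displaystyle\#\delta=n_{f(p^{n,1})}(D)+n_{f^{-1}(p^{1,2})}(D)+\sum_{n\geq j>l>1}f(\del_jD)\cdot\del_lD$.
\end{thm}

\begin{proof}
Parametrize $\del D^2$ by $[0,n]$ so that $s_i=[i-1,i]$; both $0$ and $n$ correspond to $t_n$. Give the triangles
$$P=\{1\leq x\leq y\leq n\},\qquad Q=\{0\leq y\leq x\leq1\}$$
the orientation of the $(x,y)$-plane, and view them as chains in $\del D^2\times\del D^2$. In $\del(P-Q)$, the two hypotenuses make up $\del\delta$, the horizontal sides make up $-\del D^2\times\{t_n\}$, and the vertical sides make up $-\{t_1\}\times\del D^2$. Therefore
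$$\delta-D^2\times\{t_n\}-\{t_1\}\times D^2-(P-Q)$$
is a cycle, and it bounds because $D^2\times D^2$ is contractible. The chain $P-Q$ consists of the squares $s_l\times s_j$ with $n\geq j>l>1$, together with triangles inside the squares $s_i\times s_i$. By \eqref{eq:avoid}, $\#$ is defined on all these pieces and vanishes on the triangles. Hence
$$\#\delta=\#(D^2\times\{t_n\})+\#(\{t_1\}\times D^2)+\sum_{n\geq j>l>1}\#(s_l\times s_j).$$

When one factor of $X\times X$ is fixed at a tuple $q$, the divisor $I$ restricts to $\sum_aZ_{q_a}$. So the first term is $n_{f(p^{n,1})}(D)$. The second is $\sum_a(f\circ u)\cdot Z_{p^{1,2}_a}$, and flowing both the disk and the points backwards turns it into $n_{f^{-1}(p^{1,2})}(D)$.

Finally, let $\alpha_1,\ldots,\alpha_k$ be the paths that make up $u|_{s_l}$, and $\beta_1,\ldots,\beta_k$ those that make up $f\circ u|_{s_j}$. They lift $F|_{s_l\times s_j}$ to $\Sigma^k\times\Sigma^k$, where $I$ pulls back to the sum of the divisors $\{w_b=z_a\}$. The map $\alpha_a\times\beta_b$ meets the diagonal of $\Sigma\times\Sigma$ where the two paths meet. Its intersection number with that diagonal is $\beta_b\cdot\alpha_a$, because the Jacobian of $(x,y)\mapsto\beta_b(y)-\alpha_a(x)$ is $\det(-\alpha_a',\beta_b')=\det(\beta_b',\alpha_a')$. Summing over $a$ and $b$ gives $\#(s_l\times s_j)=f(\del_jD)\cdot\del_lD$.
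\end{proof}

\section{The formulas for $\iota(\phi)$ and $\mu(\phi)$}\label{sec:main}

It remains to remove the dependence on $V$, which we do by averaging.

\begin{thm}[Sarkar]\label{thm:main}
Every Whitney $n$-gon $\phi\in\pi_2(p^{1,2},\ldots,p^{n,1})$ with $n\geq2$ satisfies $\iota(\phi)=\iota(D(\phi))$ and $\mu(\phi)=\mu(D(\phi))$.
\end{thm}

\begin{proof}
For each of the $2^{nk}$ coorientations, choose $V$, $u$ and $\epsilon$ as in Section \ref{sec:counts}. The three theorems there give
\begin{align}
\iota(\phi)&=n_{f(p^{n,1})}(D)+n_{f^{-1}(p^{1,2})}(D)+\sum_{n\geq j>l>1}f(\del_jD)\cdot\del_lD-e_V(D),\label{eq:iota}\\
\mu(\phi)&=\iota(\phi)+2e_V(D)+k-c_V.\label{eq:mu}
\end{align}
We average over the coorientations. At any crossing, $V$ points into each of the four quadrants equally often.

The average of $n_{f^{\pm1}(p)}(D)$ is therefore $\mu_p(D)$. The curves $f(\eta^j)$ and $\eta^l$ meet only near the crossings of $\eta^j$ and $\eta^l$, where $f$ is a small push towards the quadrant containing $V$. So the average of $f(\del_jD)\cdot\del_lD$ is $\del_jD\cdot\del_lD$. Each corner rotation sweeps out two of the four quadrants, so the average of $c_V$ is $nk/2$.

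Lastly, the average of $e_V(D)$ is $e(D)$. By linearity, it suffices to check this for a region $R$ with $m$ corners. Cut $R$ out of $\Sigma$ and round its corners. The Poincar\'e--Hopf theorem for surfaces with boundary states that
$$e_V(R)=\chi(R)-\frac{\Theta}{2\pi},$$
where $\Theta$ is the total change of the angle from $V$ to the tangent of the oriented boundary. Thus $\Theta/\pi$ is the signed number of times the tangent line passes through $\mathbb{R}V$. This never happens along a side. At each corner, the tangent line turns counter-clockwise and sweeps out two of the four quadrants. So the average of $\Theta/\pi$ is $m/2$, and the average of $e_V(R)$ is $\chi(R)-m/4=e(R)$.

The average of \eqref{eq:iota} now reads $\iota(\phi)=\iota(D)$, and the average of \eqref{eq:mu} reads
$$\mu(\phi)=\iota(D)+2e(D)+k-\frac{nk}{2}=\mu(D).\qedhere$$
\end{proof}

\section{Some examples}\label{sec:examples}

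Equations \eqref{eq:iota} and \eqref{eq:mu} hold for each coorientation separately, so in practice one may pick a convenient one. Suppose that $D(\phi)$ is an embedded subsurface $S$ whose boundary has one side on each of the $nk$ curves, and has $nk$ convex corners, at the points of the tuples $p^{i,i+1}$. Coorient every curve out of $S$. Then $f(\del S)$ lies outside $S$ and $f^{-1}(\del S)$ lies inside it, while $e_V(D)=\chi(S)$ and $c_V=nk$. Hence
$$\iota(\phi)=k-\chi(S),\qquad\mu(\phi)=\chi(S)-k(n-2).$$
This recovers the familiar values $(\iota,\mu)=(0,1)$ for a bigon with $k=1$, $(\iota,\mu)=(1,1)$ for a rectangle with $n=k=2$, and $(\iota,\mu)=(0,0)$ for $k$ disjoint triangles.

\end{document}
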